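\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Polarization of designs and the 600-cell]{On polarization of spherical designs and the $600$-cell: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova on polarization on the sphere. All cases of their universal bounds for spherical designs follow from one application of Newton's interpolation formula. Their solution of the min-max polarization problem for $120$ points on $\mathbb{S}^3$ rests on the universal optimality of the $600$-cell for energy, which was proved with computer assistance. We replace this ingredient by four polynomial identities with integer coefficients that can be checked by hand. The same argument proves the energy theorem and settles the case of equality.
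\end{abstract}

\maketitle

\section{Introduction}

By a \emph{code} we mean a finite subset $C$ of the unit sphere $\mathbb{S}^{n-1}\subset\mathbb{R}^n$, and by a \emph{potential} a continuous function $h:[-1,1]\to(-\infty,+\infty]$ that is finite on $(-1,1)$. Put
\[
U_h(x,C):=\sum_{y\in C}h(x\cdot y),\qquad
\mathcal{Q}_h(C):=\inf_{x\in\mathbb{S}^{n-1}}U_h(x,C),\qquad
\mathcal{R}_h(C):=\sup_{x\in\mathbb{S}^{n-1}}U_h(x,C).
\]
The \emph{max-min} and \emph{min-max polarization problems} ask for $\mathcal{Q}^{(h)}(N):=\sup\mathcal{Q}_h(C)$ and $\mathcal{R}^{(h)}(N):=\inf\mathcal{R}_h(C)$, taken over all $N$-point codes. When $C$ runs only over the spherical $\tau$-designs of $N$ points, which we then assume to exist, we write $\mathcal{Q}^{(h)}(n,\tau,N)$ and $\mathcal{R}^{(h)}(n,\tau,N)$.

Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{P} proved two kinds of results about these quantities. First, they bounded the polarization of designs by quadrature sums whose nodes and weights do not depend on $h$ \cite[Theorems 3.4, 3.7, and 4.6]{P}. Borodachov \cite{B1,B2} treated configurations that attain such bounds. Second, they showed that the $600$-cell solves the min-max problem for $120$ points on $\mathbb{S}^3$ whenever the first $16$ derivatives of $h$ are non-negative \cite[Theorem 5.1]{P}.

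The bounds for designs belong to the classical Chebyshev--Markov theory of moment inequalities (see \cite{PQ}), and our proof is a compressed form of Markov's interpolation argument. The gain here is modest. With the nodes suitably ordered, Newton's formula yields the auxiliary polynomial and the exactness of the quadrature at once. No cases have to be distinguished, and no Gram--Schmidt process for signed measures is needed.

The substantial simplification concerns the $600$-cell. The proof in \cite{P} uses Borodachov's averaging argument \cite{B1} to reduce the comparison with other codes to the theorem that the $600$-cell minimizes energy. Cohn and Kumar \cite[Section 7]{CK} proved that theorem by computer calculations, building on Andreev's polynomials \cite{A1,A2}. In a second proof \cite[Section 5]{L}, a computer algebra system checks interpolants of sixteen Newton partial products. We know of no earlier proof by hand.

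We keep the averaging argument, the reduction to partial products \cite{CW,L}, and the idea of removing the twelfth Gegenbauer coefficient with polynomials that vanish at the nodes \cite{L,P}. What is new is an ordering of the nodes under which the first twelve partial products are positive definite by inspection, while the other four reduce to polynomials over $\mathbb{Z}$. These four are handled by the identities \eqref{cert}. The same expansion of $h$ also locates the maxima of the potential of the $600$-cell. We use neither the energy theorem nor the uniqueness theorem of Boyvalenkov and Danev \cite{BD}.

Section \ref{prelim} collects the standard facts that we need. The lower and upper bounds for designs are proved in Sections \ref{lower} and \ref{upper}. Section \ref{cell}, which is independent of those two, is devoted to the $600$-cell.

\section{Preliminaries}\label{prelim}

\subsection{Gegenbauer polynomials and designs}
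Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{(n-3)/2}\,dt$, and write $f_0:=\int f\,d\mu$. For $a,b\in\{0,1\}$ let $P_m^{(a,b)}$ be the orthogonal polynomial of degree $m$ for $(1-t)^a(1+t)^b\,d\mu$, normalized by $P_m^{(a,b)}(1)=1$. Its zeros are simple and lie in $(-1,1)$. The Gegenbauer polynomials are $P_m^{(n)}:=P_m^{(0,0)}$. A code $C$ is a $\tau$-design if and only if
\begin{equation}\label{design}
U_f(x,C)=f_0|C|\qquad\text{for all $x\in\mathbb{S}^{n-1}$ and all polynomials $f$ with $\deg f\le\tau$.}
\end{equation}
By the addition formula, every code satisfies
\begin{equation}\label{pd}
\sum_{x,y\in C}P_k^{(n)}(x\cdot y)\ge0,
\end{equation}
and if equality holds then $\sum_{y\in C}P_k^{(n)}(x\cdot y)=0$ for all $x\in\mathbb{S}^{n-1}$. See \cite{DGS} for these facts.

\subsection{Newton's formula}
Given nodes $z_1,\dots,z_r$, possibly repeated, put $g_j(t):=(t-z_1)\cdots(t-z_j)$ and $g_0:=1$. In terms of divided differences,
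\begin{equation}\label{newton}
h(t)=\sum_{j=0}^{r-1}h[z_1,\dots,z_{j+1}]\,g_j(t)+h[z_1,\dots,z_r,t]\,g_r(t).
\end{equation}
By Rolle's theorem, a divided difference of order $j$ is non-negative when $h^{(j)}\ge0$. If $h^{(j)}$ is also continuous and not identically zero on the convex hull of the nodes, the divided difference is positive, by the Genocchi--Hermite formula (see \cite{dB}).

\section{Lower bounds for the polarization of designs}\label{lower}

Throughout Sections \ref{lower} and \ref{upper}, $\tau=2k-1+\epsilon$ with $k\ge1$ and $\epsilon\in\{0,1\}$. Both sections rest on the next lemma.

\begin{lemma}\label{key}
Let $-1<s\le1$, $a,b\in\{0,1\}$, $\tau+1=a+b+2m$, and $w(t):=(s-t)^a(1+t)^b$. Let $p$ be a monic polynomial of degree $m$, with simple zeros in $(-1,s)$, such that $\int wpq\,d\mu=0$ whenever $\deg q<m$. Denote by $\alpha_i$ the zeros of $wp$, by $\ell_i$ their Lagrange basis polynomials, and put $\rho_i:=\int\ell_i\,d\mu$.

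If $h$ is finite at the $\alpha_i$ and $(-1)^ah^{(\tau+1)}\ge0$ on $(-1,s)$, then some polynomial $f$ of degree at most $\tau$ satisfies
\[
f\le h\ \text{ on }[-1,s],\qquad f_0=\sum_i\rho_ih(\alpha_i).
\]
Moreover, $F_0=\sum_i\rho_iF(\alpha_i)$ for every polynomial $F$ of degree at most $\tau$.
\end{lemma}

\begin{proof}
In \eqref{newton} list the zeros of $wp$ first, and then the zeros of $p$ again. The first $a+b+m$ terms add up to the Lagrange interpolant, and the next $m$ terms are multiples of $wp$. Thus
\[
h(t)=\underbrace{\sum_ih(\alpha_i)\ell_i(t)+w(t)p(t)q(t)}_{f(t)}+(-1)^ah[z_1,\dots,z_{\tau+1},t]\,w(t)p(t)^2,\qquad \deg q<m.
\]
The last term is non-negative on $[-1,s]$, and $wpq$ has integral zero. For $h=F$ the last term vanishes, so $f=F$.
\end{proof}

The following statement contains Theorems 3.4 (the case $a=0$) and 3.7 (the case $a=1$) of \cite{P}.

\begin{theorem}\label{PULB}
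Let $a\in\{0,1\}$ and let $h$ be a potential with $(-1)^ah^{(\tau+1)}\ge0$ on $(-1,1)$. Define $b\in\{0,1\}$ and $m$ by $\tau+1=a+b+2m$. Let $\alpha_i$ be the zeros of $(1-t)^a(1+t)^bP_m^{(a,b)}(t)$, and $\rho_i:=\int\ell_i\,d\mu$. Then every $\tau$-design $C$ of $N$ points satisfies
\begin{equation}\label{LB}
U_h(x,C)\ge N\sum_i\rho_ih(\alpha_i),\qquad x\in\mathbb{S}^{n-1}.
\end{equation}
In particular, the right-hand side is a lower bound for $\mathcal{Q}^{(h)}(n,\tau,N)$ and $\mathcal{R}^{(h)}(n,\tau,N)$. The weights are positive and sum to $1$, and $\rho_i=\int\ell_i^2\,d\mu$ if $a+b\le1$. The bound is the maximum of $NF_0$ over the polynomials $F\le h$ of degree at most $\tau$, and the maximizer is unique.
\end{theorem}

\begin{proof}
Taylor's formula at $0$ shows that $h$ is bounded above, hence finite, at any endpoint that is a node. Apply Lemma \ref{key} with $s=1$ and $p$ proportional to $P_m^{(a,b)}$. By \eqref{design}, $U_h(x,C)\ge U_f(x,C)=Nf_0$, which is \eqref{LB}.

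The rest follows from the exactness of the quadrature. Taking $F=1$, and $F=\ell_i^2$ when $a+b\le1$, gives the two identities for the weights. Let $\omega_i\ge0$ be $wp^2$ with the factors that vanish at $\alpha_i$ deleted. Then $\rho_i\omega_i(\alpha_i)=\int\omega_i\,d\mu>0$, so $\rho_i>0$. Finally, $F\le h$ implies $F_0=\sum\rho_iF(\alpha_i)\le\sum\rho_ih(\alpha_i)$. Equality forces $F=h$ at all nodes and $F'=h'$ at the $m$ interior ones, and these $\tau+1$ conditions determine $F$.
\end{proof}

\section{Upper bounds for the polarization of designs}\label{upper}

In this section $\alpha_i$ and $\rho_i$ refer to Theorem \ref{PULB} with $a=0$. There are $k+\epsilon$ such nodes, and we call the largest $\alpha^*$. Let $s_{\tau,N}$ be the maximum of $\min_x\max_{y\in C}x\cdot y$ over the $\tau$-designs of $N$ points; it is at least $\alpha^*$ by \cite{FL}.

\begin{theorem}\label{PUUB}
Let $\alpha^*<s\le1$, $w(t):=(s-t)(1+t)^{1-\epsilon}$, and $m:=k-1+\epsilon$. There is a unique monic $p$ of degree $m$ with $\int wpq\,d\mu=0$ whenever $\deg q<m$, and its zeros are simple and lie in $(-1,s)$. Let $\beta_i$ be the zeros of $wp$ and $r_i$ the $\mu$-integrals of their Lagrange basis polynomials. The $r_i$ are positive and sum to $1$.

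If $h$ is finite on $[-1,s]$ and $h^{(\tau+1)}\ge0$ on $(-1,s)$, then $N\sum_ir_ih(\beta_i)$ is an upper bound for $\mathcal{Q}^{(h)}(n,\tau,N)$ when $s\ge s_{\tau,N}$, and for $\mathcal{R}^{(h)}(n,\tau,N)$ when $s=1$.
\end{theorem}

\begin{proof}
For $\deg F\le2m-1$ we have $\int wF\,d\mu=\sum_j\rho_jw(\alpha_j)F(\alpha_j)$, and all $w(\alpha_j)$ are positive. So $p$ is the $m$-th orthogonal polynomial of a positive measure with $m+1$ atoms in $[-1,s)$, which gives its stated properties. Lemma \ref{key}, applied to $-h$ with $a=1$, and \eqref{design} now give $U_h(x,C)\le N\sum r_ih(\beta_i)$ whenever $x\cdot y\le s$ for all $y\in C$. Both bounds follow.

Exactness gives $\sum r_i=1$. With $\omega_i$ formed from $wp^2$ and $\beta_i$ as before, it also gives $r_i\omega_i(\beta_i)=\sum_j\rho_j\omega_i(\alpha_j)$. This is positive because $p$ cannot vanish at all $m+1$ nodes $\alpha_j$.
\end{proof}

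\begin{remark}
In \cite[Theorem 4.6]{P} the bound for $\mathcal{R}^{(h)}$ is stated with $s=s_{\tau,N}$. It requires $s=1$, as $h(t)=e^{\lambda t}$ with large $\lambda$ shows.
\end{remark}

\section{Universal optimality of the $600$-cell for min-max polarization}\label{cell}

Let $C_0\subset\mathbb{S}^3$ be the vertex set of the $600$-cell, and $\varphi:=(1+\sqrt5)/2$. We work with doubled inner products $u=2t$. As $y$ runs over $C_0$ with $x\in C_0$ fixed, $2x\cdot y$ takes the values
\[
\pm2,\quad\pm\varphi,\quad\pm1,\quad\pm\varphi^{-1},\quad0
\qquad\text{with multiplicities}\qquad 1,\quad12,\quad20,\quad12,\quad30,
\]
respectively, for each sign. Let $Z$ be the set of the eight values other than $2$. For a function $F$ on $[-2,2]$ let $\sigma(F):=\sum_{y\in C_0}F(2x\cdot y)$, which does not depend on $x\in C_0$.

\begin{theorem}\label{600}
Let $h$ be finite and continuous on $[-1,1]$, with $h',\dots,h^{(16)}\ge0$ on $(-1,1)$.
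\begin{itemize}
\item[(i)] $U_h(\cdot,C_0)$ attains its maximum at every point of $C_0$. It does so nowhere else unless $h$ is a polynomial of degree at most $11$.
\item[(ii)] Every code $C\subset\mathbb{S}^3$ of $120$ points satisfies $\mathcal{R}_h(C)\ge\mathcal{R}_h(C_0)$. If $h^{(12)}(\varphi/2)>0$, equality holds only when $C$ is isometric to $C_0$.
\end{itemize}
Consequently,
\[
\mathcal{R}^{(h)}(120)=30h(0)+\sum_{\pm}\Bigl(h(\pm1)+12h\bigl(\pm\tfrac{\varphi}{2}\bigr)+20h\bigl(\pm\tfrac12\bigr)+12h\bigl(\pm\tfrac1{2\varphi}\bigr)\Bigr).
\]
\end{theorem}

\begin{remark}
The two uniqueness claims appear in \cite[Theorem 5.1]{P} without a non-degeneracy condition, but one is needed. If $h$ is a polynomial of degree at most $11$, then $U_h(\cdot,C_0)$ is constant. If $h(t)=\max(t-c,0)^{17}$ with $\cos(\pi/10)<c<1$, then $\mathcal{R}_h(C)=h(1)$ for all $C$ near $C_0$.
\end{remark}

\subsection{Four identities}
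Put $\chi_k(u):=(k+1)P_k^{(4)}(u/2)$, so that $\chi_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$, and let $[F]_k$ be the coefficient of $\chi_k$ in a polynomial $F$. We have $\chi_1=u$, $\chi_2=u^2-1$, and
\begin{equation}\label{CG}
\chi_i\chi_j=\chi_{|i-j|}+\chi_{|i-j|+2}+\dots+\chi_{i+j}.
\end{equation}
In particular, $[uF]_k=[F]_{k-1}+[F]_{k+1}$, where $[F]_{-1}=0$. Call $F$ \emph{positive definite} if all $[F]_k\ge0$. By \eqref{CG}, products of such polynomials are positive definite.

We need the well-known fact that
\begin{equation}\label{mom}
\sigma(\chi_k)=0\qquad(1\le k\le17,\ k\ne12).
\end{equation}
For odd $k$ this holds by symmetry. Further, $\sigma(\chi_{2j})=2(2j+1)+30(-1)^j+40e_j+24e_j'$, where $e_j=\chi_{2j}(1)$ repeats $1,0,-1$ and $e_j'=\chi_{2j}(\varphi)+\chi_{2j}(\varphi^{-1})$ repeats $2,1,0,-1,-2$, starting from $j=0$. This gives $0$ for $j=1,\dots,5,7,8$.

With $\psi:=u^2-u-1=(u-\varphi)(u+\varphi^{-1})$, define
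\begin{gather*}
A_0:=\bigl((u+2)\,u\,(u^2-1)(u^2+u-1)\bigr)^2,\qquad A_1:=(u-1)A_0,\qquad A_2:=\psi A_0,\\
A_3:=(u-1)A_2,\qquad V:=\psi^2A_0=\prod_{z\in Z}(u-z)^2,\qquad G:=(2-u)V.
\end{gather*}

\begin{lemma}\label{four}
We have
\begin{equation}\label{cert}
\begin{aligned}
12A_0&=T_0+V+4G, &\qquad 4A_1&=T_1+V+3G,\\
12A_2&=T_2+7V+16G, &\qquad 4A_3&=T_3+3V+4G,
\end{aligned}
\end{equation}
where each $T_j$ is positive definite of degree $17$, with $[T_j]_{12}=0$ and $[T_j]_k>0$ for $k\le10$.
\end{lemma}

\begin{proof}
The coefficients are listed in Table \ref{tab}. The first column comes from \eqref{CG} and
\[
A_0=(4\chi_0+7\chi_1+8\chi_2+7\chi_3+5\chi_4+3\chi_5+\chi_6)^2.
\]
The next five are obtained by adding neighboring entries, since
\[
A_1=uA_0-A_0,\quad A_2=uA_1-A_0,\quad A_3=uA_2-A_2,\quad V=uA_3-A_2,\quad G=2V-uV.
\]
The last four are then given by \eqref{cert}.
\end{proof}

\begin{table}[ht]
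\centering\small
\begin{tabular}{r|rrrr|rr|rrrr}
$k$&$A_0$&$A_1$&$A_2$&$A_3$&$V$&$G$&$T_0$&$T_1$&$T_2$&$T_3$\\\hline
0&213&173&105&95&76&8&2448&592&600&120\\
1&386&318&200&181&144&13&4436&1089&1184&240\\
2&491&413&276&249&199&18&5621&1399&1631&327\\
3&518&449&325&294&236&18&5908&1506&1960&396\\
4&476&430&343&312&255&18&5385&1411&2043&411\\
5&388&370&330&304&256&15&4340&1179&1928&388\\
6&282&288&291&274&242&12&3094&874&1606&322\\
7&182&203&235&229&216&8&1936&572&1180&236\\
8&103&129&173&177&182&4&1038&322&738&146\\
9&50&73&115&126&144&0&456&148&372&72\\
10&20&36&68&82&106&$-4$&150&50&138&26\\
11&6&15&35&48&72&$-6$&24&6&12&0\\\hline
12&1&5&15&25&44&$-8$&0&0&0&0\\\hline
13&&1&5&11&24&$-7$&4&1&4&0\\
14&&&1&4&11&$-6$&13&7&31&7\\
15&&&&1&4&$-4$&12&8&36&8\\
16&&&&&1&$-2$&7&5&25&5\\
17&&&&&&$-1$&4&3&16&4
\end{tabular}
\medskip
\caption{The coefficients $[F]_k$. As a check, $\sum_k(k+1)[F]_k=F(2)$ equals $120^2$ in each of the first five columns and $0$ in the sixth.}\label{tab}
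\end{table}

\subsection{Expansion of the potential}
Put $\eta(u):=h(u/2)$ and $W:=V/(u+2)$. Then $W\ge0$ on $[-2,2]$ and $W$ vanishes on $Z$. Dividing the column $V$ by $u+2$ gives $W=\chi_{15}+2\chi_{14}+6\chi_{13}+10\chi_{12}+\cdots$.

\begin{lemma}\label{exp}
For $h$ as in Theorem \ref{600},
\begin{equation}\label{dec}
\eta=c_0+P+\sum_{j=0}^3d_jA_j+Wr\qquad\text{on }[-2,2],
\end{equation}
where $c_0$ is a constant, $P$ is positive definite of degree at most $11$, all $d_j\ge0$, and the function $r$ is non-negative and non-decreasing. If $h^{(12)}(\varphi/2)>0$, then some $d_j$ is positive.
\end{lemma}

\begin{proof}
The derivatives of $\eta$ of orders $1,\dots,15$ are non-negative and non-decreasing, so they extend continuously to $-2$. Apply \eqref{newton} to $\eta$ with the nodes $z_1,\dots,z_{16}$ in the order
\[
-2,\,-2,\,-\varphi,\,-\varphi,\,-1,\,-1,\,0,\,0,\,\varphi^{-1},\,\varphi^{-1},\,1,\,1,\quad-\varphi^{-1},\,\varphi,\,-\varphi^{-1},\,\varphi .
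\]
The coefficients $c_j:=\eta[z_1,\dots,z_{j+1}]$ are non-negative for $j\ge1$. For $j\le11$, the partial product $g_j$ is a product of factors $u+c$ with $c\ge0$ and of the factors
\[
(u+\varphi)(u-\varphi^{-1})=\chi_1+\chi_2,\qquad(u+1)(u-1)=\chi_2,
\]
so it is positive definite. Since $\varphi^{-1}=\varphi-1$, the other partial products are
\[
g_{12}=A_0,\quad g_{13}=A_1+\varphi A_0,\quad g_{14}=A_2,\quad g_{15}=A_3+\varphi A_2,\quad g_{16}=V.
\]
The remainder $V(u)\,\eta[z_1,\dots,z_{16},u]$ equals $W(u)r(u)$ with
\[
r(u):=\eta[z_2,\dots,z_{16},u]-\eta[z_1,\dots,z_{16}].
\]
Here $r(-2)=0$, and the difference quotients of $r$ are divided differences of $\eta$ of order $16$, hence non-negative. Finally, if $h^{(12)}(\varphi/2)>0$, then $c_{12}+\sqrt5\,c_{13}=\eta[z_1,\dots,z_{12},\varphi]>0$, so $d_0=c_{12}+\varphi c_{13}>0$.
\end{proof}

\subsection{Rigidity}
Call two points of $\mathbb{S}^3$ \emph{neighbors} if their inner product is $\varphi/2=\cos(\pi/5)$. The next lemma, a special case of the uniqueness proved in \cite{BD}, is needed only for the case of equality in (ii). Its proof starts from the classical description of equiangular lines in $\mathbb{R}^3$.

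\begin{lemma}\label{rigid}
Let $C\subset\mathbb{S}^3$ have $120$ points, with $2x\cdot y\in Z$ for distinct $x,y\in C$. If a point of $C$ has $12$ neighbors in $C$ on average, then $C$ is isometric to $C_0$.
\end{lemma}

\begin{proof}
Write the neighbors of $x\in C$ as $x\cos(\pi/5)+v\sin(\pi/5)$, with $v$ a unit vector in $x^\perp\cong\mathbb{R}^3$. Two of them make an angle of at most $2\pi/5$, so their doubled inner product is $\varphi$, $1$, or $\varphi^{-1}$. Accordingly, $v\cdot v'$ is $1/\sqrt5$, $-1/\sqrt5$, or $-1$. Take one $v$ as the north pole. Every other one is the south pole or lies, up to sign, on the parallel at height $1/\sqrt5$. The longitudes of two such points of the parallel differ by an angle $\theta$ with $\frac15+\frac45\cos\theta=\pm1/\sqrt5$, that is, by $\pm2\pi/5$ or $\pm4\pi/5$. Hence all the vectors $v$ are vertices of one regular icosahedron.

It follows that every point has exactly $12$ neighbors, and that they form a regular icosahedron. The same holds in $C_0$. An icosahedron inscribed in the unit sphere of $x^\perp$ is determined by one edge, so the neighbors of $x$ are determined by any triangle of mutual neighbors containing $x$. Move $C$ so that it shares such a triangle with $C_0$. The two codes then have the same neighbors at a vertex $x$ of this triangle. Each of those neighbors lies in a shared triangle in turn. As the edge graph of the $600$-cell is connected, $C_0\subset C$, and so $C=C_0$.
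\end{proof}

\subsection{Proof of Theorem \ref{600}}

\begin{proof}[Proof of {\rm(i)}]
Fix $x\in\mathbb{S}^3$ and put $\Delta_x(F):=\sum_{y\in C_0}F(2x\cdot y)-\sigma(F)$. By \eqref{mom} and the case of equality in \eqref{pd},
\[
\Delta_x(F)=[F]_{12}\,\Delta_x(\chi_{12})\qquad(\deg F\le17).
\]
The polynomial $G$ is non-negative on $[-2,2]$ and vanishes exactly on $Z\cup\{2\}$, so $0\le\Delta_x(G)=-8\Delta_x(\chi_{12})$. Let $K$ be the polynomial obtained from \eqref{dec} by replacing $r$ with the constant $r(2)$. Then $\eta\le K$, with equality on $Z\cup\{2\}$, and
\[
[K]_{12}=d_0+5d_1+15d_2+25d_3+10r(2)\ge0.
\]
Therefore $\Delta_x(\eta)\le\Delta_x(K)=[K]_{12}\Delta_x(\chi_{12})\le0$. This says that the maximum of $U_h(\cdot,C_0)$ is $\sigma(\eta)$, its value on $C_0$.

If $h$ is not a polynomial of degree at most $11$, then $[K]_{12}>0$ by \eqref{dec}. At a maximum point $x$ we then have $\Delta_x(\chi_{12})=0$, so $\Delta_x(G)=\Delta_x(V)=0$. The first equality puts every $2x\cdot y$ in $Z\cup\{2\}$. The second reads $\sum_yV(2x\cdot y)=V(2)>0$, so some $2x\cdot y$ equals $2$, and $x\in C_0$.
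\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
For $|C|=120$ put
\[
\Delta_C(F):=\frac1{120}\sum_{x,y\in C}F(2x\cdot y)-\sigma(F).
\]
A maximum is at least an average, so part (i) gives $\mathcal{R}_h(C)-\mathcal{R}_h(C_0)\ge\Delta_C(\eta)$. We make two observations.
\begin{itemize}
\item[(a)] $\Delta_C(1)=0$, and $\Delta_C(\chi_k)\ge0$ for $1\le k\le17$, $k\ne12$, by \eqref{pd} and \eqref{mom}.
\item[(b)] If $F\ge0$ on $[-2,2]$ and $F=0$ on $Z$, then $\Delta_C(F)=\frac1{120}\sum_{x\ne y}F(2x\cdot y)\ge0$.
\end{itemize}
By (a), $\Delta_C$ is non-negative on $P$ and on each $T_j$. By (b), it is non-negative on $V$, $G$, and $Wr$. Hence $\Delta_C(A_j)\ge0$ by \eqref{cert}, and $\Delta_C(\eta)\ge0$ by \eqref{dec}.

Suppose that $h^{(12)}(\varphi/2)>0$ and $\mathcal{R}_h(C)=\mathcal{R}_h(C_0)$. Choose $j$ with $d_j>0$. Then $\Delta_C(A_j)=0$, so $\Delta_C(V)=\Delta_C(T_j)=0$. The first equality gives $2x\cdot y\in Z$ for distinct $x,y\in C$. The second shows that $\Delta_C$ annihilates all polynomials of degree at most $10$. Applying $\Delta_C$ to the polynomial of degree $8$ that equals $1$ at $\varphi$ and $0$ on the rest of $Z\cup\{2\}$, we find that the average number of neighbors in $C$ is $12$. Lemma \ref{rigid} completes the proof.
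\end{proof}

\begin{remark}
The quantity $120\,\Delta_C(\eta)$ is the difference between the energies $\sum_{x\ne y}h(x\cdot y)$ of $C$ and $C_0$. The proof that it is non-negative uses \eqref{dec} only for $u<2$, so it remains valid when $h(1)=+\infty$. We have thus also proved the universal optimality of the $600$-cell for energy \cite{CK,L}.
\end{remark}

\end{document}
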